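\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{chunk}[thm]{}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\def\m{\mathfrak{m}}
\def\A{\mathcal{A}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\syz{\Omega}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\coker{\operatorname{coker}}
\def\add{\operatorname{add}}
\def\mod{\operatorname{mod}}
\def\Ul{\operatorname{Ul}}
\def\cm{\operatorname{CM}}

\begin{document}
\title{A short proof of the criteria for Ulrich split rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Cohen--Macaulay local ring is Ulrich split when it admits no non-split short
exact sequence of Ulrich modules. Dao, Dey and Dutta related this property to
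the syzygies of the residue field and to the annihilation of $\Ext$ by the
maximal ideal. We give a short proof of their theorem from textbook facts, by
applying one elementary splitting lemma twice. The method also shows that, for
rings of minimal multiplicity, the property ascends to the completion. As a
result, the canonical module hypothesis in their theorem can be dropped.
\end{abstract}
\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a Cohen--Macaulay local ring of dimension $d$. A maximal
Cohen--Macaulay (MCM) module $M$ is \emph{Ulrich} if its minimal number of
generators $\mu(M)$ equals its multiplicity $e(M)$. These modules go back to
\cite{U,BHU}, and the exact category they form is studied in \cite{KT,sub}.
Following Dao, Dey and Dutta \cite{DDD}, we call $R$ \emph{Ulrich split} if every
short exact sequence whose three terms are Ulrich is split.

The purpose of this note is to simplify the proof of the main general theorem on
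such rings, \cite[Theorem 1.1]{DDD}. To state it, write
$\Ul(R)\subseteq\cm(R)\subseteq\mod R$ for the categories of Ulrich, MCM and
finitely generated modules. Write $\syz^i$ for the $i$-th syzygy in a minimal free
resolution, and $\add\mathcal X$ for the category of direct summands of finite
direct sums of modules in $\mathcal X$. The ring $R$ has \emph{minimal
multiplicity} if $e(R)=\mu(\m)-d+1$.

\begin{thm}[Dao--Dey--Dutta]\label{main}
For a Cohen--Macaulay local ring $(R,\m,k)$ of dimension $d$, consider the
conditions:
\begin{enumerate}[\rm(1)]
\item $\Ul(R)\subseteq\add\{R,\syz^ik: i\ge0\}$.
\item $\Ul(R)\subseteq\add\{\syz^ik: i\ge d\}$.
\item $R$ is Ulrich split.
\item $\m\Ext^1_R(\Ul(R),\Ul(R))=0$.
\item $\Ul(R)=\add(\syz^dk)$.
\item $\m\Ext^{>0}_R(\cm(R),\mod R)=0$.
\end{enumerate}
One always has $(1)\iff(2)\implies(3)\implies(4)$. If $R$ has minimal
multiplicity, then $(1)$--$(5)$ are equivalent. If $R$ has minimal multiplicity
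and a canonical module, then $(1)$--$(6)$ are equivalent.
\end{thm}

The proof in \cite{DDD} uses a different tool for each of four steps. For
$(1)\implies(2)$, it passes to the completion and uses the Krull--Schmidt theorem,
cancellation, and the indecomposability of the low syzygies of $k$
\cite[Corollary 3.3]{T1}. For $(2)\implies(3)$, it inducts on $d$. That induction
needs the decomposition of $\syz^ik/x\syz^ik$ from \cite[Corollary 5.3]{T1} to
carry the hypothesis to $R/(x)$, and a result of Striuli \cite[Proposition 2.8]{St}
to return to $R$. The step $(3)\implies(4)$ is quoted from the theory of
subfunctors of $\Ext$ \cite[Lemma 5.2.2]{sub}. Finally, $(4)\implies(5)$ rests on a
decomposition of the syzygies of $M/\x M$ from \cite[Proposition 2.2]{T2}.

We use none of these results. Instead, we keep the ring and the first argument
of $\Ext$ fixed, and reduce only the second argument modulo a system of
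parameters. This shows at once that, when $\m\Ext^1_R(M,-)=0$, a short exact
sequence of MCM modules ending in $M$ splits if it splits modulo the parameters
(Lemma \ref{split}). Now let $M$ be Ulrich and let $\x$ be a minimal reduction
of $\m$. Two kinds of surjections split modulo $\x$ for evident reasons:
\begin{itemize}
\item a surjection $L\to M$ with $L$ Ulrich, because it becomes a map of vector
spaces;
\item the surjection $\syz^d(M/\x M)\to M$ coming from the Koszul complex on $\x$,
because the Koszul differential becomes zero.
\end{itemize}
The first gives the Ulrich split property, and the second gives
$M\in\add(\syz^dk)$.

Several ideas here have earlier sources. Testing splitting modulo parameters that
annihilate $\Ext$ is familiar from \cite[Chapter 6]{Y} and \cite{St}, and Lemma
\ref{split} is an elementary variant of those results. Recovering $M$ as a summand
of $\syz^d(M/\x M)$ is due to Takahashi \cite{T2,T3}; it was applied to Ulrich
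modules in \cite{KT} and \cite[Proposition 3.3]{DDD}. For rings of minimal
multiplicity with a canonical module, $(3)\iff(5)$ also follows from
\cite[Theorem C]{KT}. Our count of generators for $(3)\implies(4)$ is a direct form
of the idea of $\mu$-additive extensions in \cite{sub}. The short arguments for
$(4)\implies(1)$ and for $(6)$ follow \cite{DDD}. What we contribute is the
derivation of both splitting statements from a single lemma, and the following
application of the same Koszul complex.

\begin{thm}\label{completion}
Let $R$ be a Cohen--Macaulay local ring of minimal multiplicity. Then $R$ is
Ulrich split if and only if $\widehat R$ is. Moreover, conditions $(1)$--$(6)$ of
Theorem \ref{main} are equivalent whether or not $R$ has a canonical module.
\end{thm}

In \cite[Corollaries 4.2, 4.5 and 5.8]{DDD}, this ascent is proved when $R$ is also
Henselian, Gorenstein, or of dimension one. We do not revisit the classification
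results of \cite{DDD} in dimensions one and two.

Section \ref{prelim} lists the standard facts that we need. Section \ref{seq}
treats one Ulrich module at a time, over an arbitrary Cohen--Macaulay local ring.
Section \ref{minmult} turns to minimal multiplicity and finishes the proof of
Theorem \ref{main}. Section \ref{compl}, on which nothing earlier depends, proves
Theorem \ref{completion}.

\section{Preliminaries}\label{prelim}

From now on, $(R,\m,k)$ is a Noetherian Cohen--Macaulay local ring of dimension
$d$, and modules are finitely generated. The zero module counts as Ulrich. We put
$\syz=\syz^1$ and $e(M)=\lim_n d!\,\ell(M/\m^nM)/n^d$, where $\ell$ denotes length.

\begin{chunk}\label{facts}
We use the following facts from \cite{BH}.
\begin{enumerate}[\rm(i)]
\item Every $d$-th syzygy is MCM. If $0\to N\to L\to M\to0$ is exact and $M$ is
MCM, then $N$ is MCM if and only if $L$ is. A system of parameters $\y$ is a
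regular sequence on every nonzero MCM module $M$, so $\Tor_{>0}^R(M,R/(\y))=0$.
\item The multiplicity $e(-)$ is additive on short exact sequences. If $k$ is
infinite, there is a system of parameters $\x$ generating a reduction of $\m$, and
$e(M)=\ell(M/\x M)$ for all $M\in\cm(R)$ \cite[Sections 4.6 and 4.7]{BH}. Hence
\emph{an MCM module $M$ is Ulrich exactly when $M/\x M$ is killed by $\m$}. The
letter $\x$ will always denote such a sequence.
\item If $\omega$ is a canonical module, then $(-)^\dagger=\Hom_R(-,\omega)$ is an
exact $R$-linear duality on $\cm(R)$, and
$M^\dagger/\y M^\dagger\cong\Hom_R(M/\y M,\omega/\y\omega)$ for $M$ and $\y$ as in
(i). The extension of $\omega$ along a flat local map whose closed fibre is a field
is again a canonical module. A complete Cohen--Macaulay local ring has a canonical
module. See \cite[Section 3.3]{BH}.
\end{enumerate}
\end{chunk}

\begin{chunk}\label{ext}
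Let $\xi\in\Ext^1_R(M,N)$ be the class of $0\to N\to L\to M\to0$, and let
$g\colon N\to Y$ be a homomorphism. The exact sequence
$\Hom_R(L,Y)\to\Hom_R(N,Y)\to\Ext^1_R(M,Y)$ shows that $g_*\xi=0$ if and only if
$g$ extends to $L$.

Let $\A(R)$ be the class of modules $M$ with $\m\Ext^1_R(M,\mod R)=0$. When $\xi$ is
the class of a minimal free cover $0\to\syz M\to F_0\to M\to0$, the same exact
sequence shows that every element of $\Ext^1_R(M,Y)$ has the form $g_*\xi$. This
gives the well-known criterion (cf.\ \cite[Lemma 2.14]{IT})
\begin{equation}\label{test}
M\in\A(R)\iff\m\Ext^1_R(M,\syz M)=0.
\end{equation}
\end{chunk}

\begin{rem}\label{flat}
Let $R\to S$ be a flat local map such that $\m S$ is the maximal ideal of $S$. Then
$S$ is Cohen--Macaulay of dimension $d$. The faithfully exact functor
$S\otimes_R-$ preserves length, depth and minimal free resolutions, and commutes
with $\Hom$ and $\Ext$. So $S$ has minimal multiplicity if and only if $R$ does,
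and each of the following statements holds over $R$ if and only if it holds after
tensoring with $S$:
\begin{itemize}
\item $M$ is MCM, or $M$ is Ulrich;
\item a given short exact sequence splits;
\item $M\in\A(R)$, by \eqref{test};
\item $M\in\add X$, since this says that the composition map
$\Hom_R(X,M)\otimes_R\Hom_R(M,X)\to\End_R(M)$ is onto.
\end{itemize}
Taking $S=R[t]_{\m R[t]}$, we may assume that $k$ is infinite when proving an
implication between such statements about given modules. For instance,
\ref{facts}(ii) then shows that $\Ul(R)$ is closed under finite direct sums and
direct summands.
\end{rem}

\section{Splitting modulo a system of parameters}\label{seq}

In the next two lemmas, $\y=y_1,\dots,y_d$ is any system of parameters, and a bar
denotes reduction modulo $\y$.

\begin{lem}\label{split}
Let $0\to N\to L\to M\to0$ be an exact sequence of MCM modules with $M\in\A(R)$. If
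$\overline L\to\overline M$ has a section, then the sequence splits.
\end{lem}

\begin{proof}
Put $N_i=N/(y_1,\dots,y_i)N$. The exact sequence
$0\to N_{i-1}\xrightarrow{y_i}N_{i-1}\to N_i\to0$ shows that the kernel of
$\Ext^1_R(M,N_{i-1})\to\Ext^1_R(M,N_i)$ is $y_i\Ext^1_R(M,N_{i-1})=0$. Hence
$\Ext^1_R(M,N)\to\Ext^1_R(M,\overline N)$ is injective.

The sequence $0\to\overline N\to\overline L\to\overline M\to0$ is exact by
\ref{facts}(i), and split by hypothesis. So $N\to\overline N$ extends to $L$. By
\ref{ext}, the class of the given sequence maps to zero in
$\Ext^1_R(M,\overline N)$, and is therefore zero.
\end{proof}

\begin{lem}\label{koszul}
Let $M$ be an MCM module and put $X=\syz_R^d\overline M$. There are a surjection
$\pi\colon X\to M$ with MCM kernel and an isomorphism
\[
\overline X\cong\bigoplus_{i=0}^d\bigl(\overline{\syz^iM}\bigr)^{\oplus\binom di}
\]
under which $\overline\pi$ is the projection onto the summand with $i=0$.
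\end{lem}

\begin{proof}
Let $F$ be the minimal free resolution of $M$, let $K$ be the Koszul complex on
$\y$, and put $T=F\otimes_RK$. We have $H_i(T)=\Tor_i^R(M,\overline R)$, and the
differential of $T$ has entries in $\m$. So $T$ is the minimal free resolution of
$\overline M$, and $X=\coker(T_{d+1}\to T_d)$.

Since $K_d=R$ is the top term of $K$, the projections
$T_{d+i}\to F_i\otimes K_d=F_i$ commute with the differentials. They induce a
surjection $\pi\colon X\to\coker(F_1\to F_0)=M$, whose kernel is MCM by
\ref{facts}(i).

The differential of $K$ vanishes modulo $\y$, so $\overline T$ is the direct sum of
the complexes $\overline F\otimes K_{d-i}$ for $0\le i\le d$. The $i$-th of these
contributes $\binom di$ copies of
$\coker(\overline F_{i+1}\to\overline F_i)=\overline{\syz^iM}$ to
$\overline X=\coker(\overline T_{d+1}\to\overline T_d)$. By construction,
$\overline\pi$ is the projection onto the contribution of $i=0$.
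\end{proof}

The next result is a version of Theorem \ref{main} for a single module.

\begin{thm}\label{single}
For an Ulrich module $M$, consider the conditions:
\begin{enumerate}[\rm(a)]
\item $M\in\add\{R,\syz^ik:i\ge0\}$.
\item $M\in\A(R)$.
\item $M\in\add(\syz^dk)$.
\item Every exact sequence $0\to N\to L\to M\to0$ of Ulrich modules splits.
\item $\m\Ext^1_R(M,\Ul(R))=0$.
\end{enumerate}
Then $\mathrm{(a)}\iff\mathrm{(b)}\iff\mathrm{(c)}\implies\mathrm{(d)}\implies
\mathrm{(e)}$. If $\syz M$ is Ulrich, all five conditions are equivalent.
\end{thm}

\begin{proof}
(c)$\implies$(a) is trivial. (a)$\implies$(b) holds because $\m$ kills
$\Ext^1_R(\syz^ik,-)\cong\Ext^{i+1}_R(k,-)$ and $\Ext^1_R(R,-)=0$.

(b)$\implies$(c) and (d): By Remark \ref{flat} we may assume that $k$ is infinite.
Take $\y=\x$. Lemmas \ref{koszul} and \ref{split} show that
$\pi\colon\syz^d\overline M\to M$ splits. Since
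$\overline M\cong k^{\oplus\mu(M)}$, this proves (c). For a sequence as in (d), the
map $\overline L\to\overline M$ is a surjection of $k$-vector spaces, so the
sequence splits by Lemma \ref{split}.

(d)$\implies$(e): Let $N$ be Ulrich, and let $0\to N\to L\to M\to0$ represent a
class $\xi\in\m\Ext^1_R(M,N)$. The image of $\xi$ in the vector space
$\Ext^1_R(M,N/\m N)$ is zero, so $N\to N/\m N$ extends to $L$ by \ref{ext}. Thus
$N/\m N\to L/\m L$ is injective, and
\[
\mu(L)=\mu(N)+\mu(M)=e(N)+e(M)=e(L).
\]
So the MCM module $L$ is Ulrich, and (d) gives $\xi=0$.

Finally, if $\syz M$ is Ulrich, then (e)$\implies$(b) by \eqref{test}.
\end{proof}

\section{The case of minimal multiplicity}\label{minmult}

The following facts are known; see \cite{BHU} and
\cite[Proposition 3.6, Corollary 4.2 and Lemma 5.7]{KT}. We prove them to keep the
argument self-contained.

\begin{lem}\label{supply}
Assume that $R$ has minimal multiplicity.
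\begin{enumerate}[\rm(i)]
\item If $M$ is MCM, then $\syz M$ is Ulrich.
\item The module $\syz^dk$ is Ulrich.
\item If $R$ has a canonical module and $M$ is Ulrich, then $M^\dagger$ is Ulrich.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $k$ is infinite. Bars denote reduction modulo $\x$. From
$\ell(\overline R)=e(R)=\mu(\m)-d+1\le\ell(\overline R/\m^2\overline R)$ we get
\begin{equation}\label{square}
\m^2\subseteq(\x).
\end{equation}

(i) Let $F_0\to M$ be a minimal free cover. By \ref{facts}(i), $\overline{\syz M}$
embeds in $\m\overline{F}_0$, which is killed by $\m$.

(ii) If $R$ is regular, then $\syz^dk\cong R$ is Ulrich. Otherwise
$M=\syz^{d+1}k$ is nonzero, and $M$ and all its syzygies are Ulrich by (i). By Lemma
\ref{koszul}, the reduction modulo $\x$ of
$\syz^d\overline M\cong(\syz^dk)^{\oplus\mu(M)}$ is killed by $\m$.

(iii) The module $\overline{M^\dagger}\cong\Hom_R(\overline M,\overline\omega)$ is
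killed by $\m$, because $\overline M$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Conditions (1), (3) and (4) say that every Ulrich module satisfies (a), (d) and (e)
of Theorem \ref{single}, respectively. Condition (2) implies (1), and it follows
from (c) for all Ulrich modules. This gives $(1)\iff(2)\implies(3)\implies(4)$.

Assume that $R$ has minimal multiplicity. By Lemma \ref{supply}(i), conditions
(a)--(e) are equivalent for every Ulrich module. So each of (1)--(4) is equivalent
to $\Ul(R)\subseteq\A(R)$, and also to $\Ul(R)\subseteq\add(\syz^dk)$. By Lemma
\ref{supply}(ii), the last inclusion is equivalent to (5).

Assume in addition that $R$ has a canonical module. Clearly $(6)\implies(4)$.
Conversely, suppose that $\Ul(R)\subseteq\A(R)$, and let $M$ be MCM. By Lemma
\ref{supply}(i) and (iii), $(\syz M)^\dagger$ is Ulrich. So $\m$ kills
\[
\Ext^1_R((\syz M)^\dagger,M^\dagger)\cong\Ext^1_R(M,\syz M),
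\]
where the isomorphism comes from the duality in \ref{facts}(iii). By \eqref{test},
$\cm(R)\subseteq\A(R)$. This gives (6), since
$\Ext^i_R(M,-)\cong\Ext^1_R(\syz^{i-1}M,-)$ for $i\ge1$ and $\syz^{i-1}M$ is MCM.
\end{proof}

\section{An application to completion}\label{compl}

Annihilators of $\Ext$ are known to ascend to the completion at the cost of a shift
by $d$ in cohomological degree; see \cite[Theorem 4.5]{BHST}. For Ulrich modules
over rings of minimal multiplicity, Lemma \ref{koszul} lets us avoid the shift.

\begin{proof}[Proof of Theorem \ref{completion}]
Put $S=\widehat R$, which also has minimal multiplicity. If $S$ is Ulrich split,
then so is $R$, by Remark \ref{flat}.

Suppose that $R$ is Ulrich split, so that $\Ul(R)\subseteq\A(R)$. Let $M$ be an
Ulrich $S$-module. By Theorem \ref{single}, it suffices to show that $M\in\A(S)$.
Fix $n\ge2$ and a system of parameters $\y$ of $R$ contained in $\m^n$. Let bars
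denote reduction modulo $\y$, and put $X=\syz^d_S\overline M$.

We first show that $X\in\A(S)$. By Lemmas \ref{koszul} and \ref{supply}(i), there is
an Ulrich $S$-module $U$ with $\overline X\cong\overline U$. After extending the
residue field of $S$, we have $(\y)\subseteq(\x)$ by \eqref{square}, and hence
$X/\x X\cong U/\x U$. So $X$ is Ulrich. Since $\overline S=\overline R$, we may view
$\overline M$ as a finitely generated $R$-module, and
$S\otimes_R\overline M\cong\overline M$. Hence
$X\cong S\otimes_R\syz^d_R\overline M$. By Remark \ref{flat}, the module
$\syz^d_R\overline M$ lies in $\Ul(R)\subseteq\A(R)$, and therefore $X\in\A(S)$.

Now let $Y\in\mod S$, and let $F$ and $T$ be the $S$-free resolutions of $M$ and
$\overline M$ from the proof of Lemma \ref{koszul}. The complex $\overline F$,
shifted by $d$, is a direct summand of $\overline T$. Applying
$\Hom_S(-,\overline Y)$, we see that $\Ext^1_S(M,\overline Y)$ is a direct summand of
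$\Ext^{d+1}_S(\overline M,\overline Y)\cong\Ext^1_S(X,\overline Y)$. So it is killed
by $\m$.

Let $f\in\Hom_S(F_1,Y)$ be a cocycle, let $a\in\m$, and let $B$ be the image of
$\Hom_S(F_0,Y)\to\Hom_S(F_1,Y)$. We have just shown that $af$ becomes a coboundary
modulo $\y$. As $F_0$ and $F_1$ are free, this implies
\[
af\in B+\m^n\Hom_S(F_1,Y).
\]
This holds for every $n\ge2$, so $af\in B$ by Krull's intersection theorem. Thus
$M\in\A(S)$, and $S$ is Ulrich split.

For the last assertion, only $(3)\implies(6)$ needs proof. If $R$ is Ulrich split,
then so is $S$, and $S$ has a canonical module. Theorem \ref{main} gives
$\cm(S)\subseteq\A(S)$. Hence $\cm(R)\subseteq\A(R)$ by Remark \ref{flat}, and (6)
follows by dimension shifting as before.
\end{proof}

\end{document}
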